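\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

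\title[Randomly perturbed Fourier interpolation]{A logarithmic threshold for randomly perturbed Fourier interpolation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassese and Ramos proved that the nodes $\sqrt{n+\eps_n}$ carry a Fourier interpolation formula converging in the Schwartz topology when $\eps_n$ is small and decays faster than $n^{-5/4}$ by a power. We show that typical perturbations need no power decay, and we find the rate that they do need.

Let the $\eps_n$ be independent and uniformly small, with means $O(n^{-1/2})$. We prove: (i) if the variances are $O(1/\log n)$, then almost surely there is a Schwartz-convergent interpolation formula, with unique coefficients; (ii) if $\Var(\eps_n)\log n\to\infty$, then almost surely there is no interpolation formula for the Schwartz class, not even a pointwise convergent one.
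\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and background}
A Fourier interpolation formula recovers a function $f$ from discrete samples of $f$ and of $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$. The basic example is the following.

\begin{theoremA}[Radchenko--Viazovska \cite{RV}]
There are even Schwartz functions $a_n$ such that every $f\in\cS_{\rm even}$ satisfies
\[
f(x)=\sum_{n\ge0}\big(f(\sqrt n)\,a_n(x)+\widehat f(\sqrt n)\,\widehat{a_n}(x)\big).
\]
\end{theoremA}

The proof uses modular forms and says nothing about the nearby nodes $\sqrt{n+\eps_n}$. For band-limited functions the analogous stability problem is classical. Kadets \cite{K} allows any perturbation of the integers of supremum less than $1/4$, and random perturbations were studied by Chistyakov and Lyubarskii \cite{CL}. In the present setting, Kulikov, Nazarov and Sodin \cite{KNS} treat nodes that are denser or sparser than $\sqrt n$ by a fixed factor. Bounded perturbations lie in the critical case, which their theorem leaves out.

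Ramos and Sousa \cite{RS} obtained a pointwise convergent formula for perturbations of size $n^{-5/4}$, up to a logarithmic factor; see \cite{RSt} for higher dimensions. Convergence in the Schwartz topology was then established in essentially the same range.

\begin{theoremA}[Cassese--Ramos {\cite[Theorem 1.2]{CR}}]\label{thm:CR}
Let $b>5/4$ and $|\eps_n|<c(1+n)^{-b}$, with $c$ small enough. Then the nodes $\sqrt{n+\eps_n}$ carry an interpolation formula for $\cS_{\rm even}$ with Schwartz basis functions. It converges absolutely in $\cS$, and the expansion is unique.
\end{theoremA}

We know of no exponent better than $5/4$ in the literature. Berghaus, Bondarenko, Radchenko, Seip and Sun \cite{BBRSS} have since given much finer estimates for the unperturbed basis. They also showed that it is not a Riesz basis in the natural Hilbert space, which blocks the usual route to a theorem of Kadets type there.

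\subsection{Main results}
Throughout, $\delta>0$ is a sufficiently small absolute constant and $\lambda_n=\sqrt{n+\eps_n}$. We consider independent real random variables $\eps_n$, $n\ge0$, such that for some $A\ge1$
\begin{equation}\label{eq:H}
\eps_0\ge0,\qquad |\eps_n|\le\delta,\qquad |\E\eps_n|\le A(1+n)^{-1/2}.
\end{equation}
Their laws are otherwise arbitrary, and may be degenerate. We write $\mathfrak s$ for the space of rapidly decreasing sequences.

\begin{theorem}\label{thm:yes}
Assume \eqref{eq:H} and $\Var(\eps_n)=O(1/\log n)$. Then almost surely there are even Schwartz functions $a_n^\eps$ such that
\begin{equation}\label{eq:formula}
f=\sum_{n\ge0}\big(f(\lambda_n)\,a^\eps_n+\widehat f(\lambda_n)\,\widehat{a^\eps_n}\big)\qquad\text{for all }f\in\cS_{\rm even},
\end{equation}
with absolute convergence in $\cS$. The expansion is unique, in the sense that
\[
f\mapsto\big(f(\lambda_0)+\widehat f(\lambda_0),\ (f(\lambda_n))_{n\ge1},\ (\widehat f(\lambda_n))_{n\ge1}\big)
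\]
is an isomorphism of $\cS_{\rm even}$ onto $\C\oplus\mathfrak s\oplus\mathfrak s$.
\end{theorem}

The case of zero variance already contains Theorem \ref{thm:CR}, with the exponent $1/2$ in place of $b>5/4$. The main point, however, is the logarithmic rate for the fluctuations, and this rate is optimal.

\begin{theorem}\label{thm:no}
Assume \eqref{eq:H} and $\Var(\eps_n)\log n\to\infty$, and fix $x_0\ge0$. Almost surely, unless $x_0$ is one of the $\lambda_n$, there are no numbers $\alpha_n,\beta_n$ such that
\begin{equation}\label{eq:pointwise}
f(x_0)=\sum_{n\ge0}\big(\alpha_nf(\lambda_n)+\beta_n\widehat f(\lambda_n)\big)\qquad\text{for all }f\in\cS_{\rm even}.
\end{equation}
\end{theorem}

\begin{corollary}
Let $X_n$ be independent copies of a nonzero centred random variable with $|X_n|\le\delta$. Let $\alpha\ge0$, $\eps_0=0$, and $\eps_n=X_n\log^{-\alpha}(n+2)$ for $n\ge1$. Then the conclusion of Theorem \ref{thm:CR} holds with probability one if $\alpha\ge1/2$, and with probability zero if $\alpha<1/2$.
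\end{corollary}

We briefly describe the proofs. For every small bounded perturbation, candidate basis functions $h_n$ exist in a space of exponentially decaying functions. The whole question is whether the numbers $c_n=h_n(x_0)$ grow polynomially. These numbers are the masses of a measure which is an eigenvector of the Fourier transform, so any quadratic form that changes sign under the Fourier transform vanishes on it. For a suitable form, this bounds a weighted $\ell^2$ norm of $(c_n)$ by an expression that couples only indices at distance $O(\sqrt n)$. Its expectation can be estimated locally, and it is governed by $\Var(\eps_n)\log n$.

For Theorem \ref{thm:no}, we show that above the threshold a polynomially bounded sequence $(c_n)$ must concentrate on a very sparse set. An uncertainty principle rules this out.

Several ingredients have precedents. Perturbing the sampling operator in norm is the method of \cite{RS,CR}. The function $\Phi$ below is a weighted version of the special function that describes the unperturbed basis in \cite{BBRSS}. A simpler sign-changing form, $\int\xi^2|\widehat f|^2-\int x^2|f|^2$, underlies \cite{KNS}, and products over randomly displaced zeros are estimated in \cite{CL}.

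Section \ref{sec:prelim} collects background. Section \ref{sec:det} constructs the functions $h_n$ and is deterministic. Theorems \ref{thm:yes} and \ref{thm:no} are proved in Sections \ref{sec:yes} and \ref{sec:no}, and Section \ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Radchenko--Viazovska basis}
For $\varsigma=\pm1$ let $\cS^\varsigma=\{f\in\cS_{\rm even}:\widehat f=\varsigma f\}$. Indices run over $n\ge0$ if $\varsigma=1$, and over $n\ge1$ if $\varsigma=-1$. By \cite[Theorems 1 and 4, Proposition 1]{RV}, the real functions $b_n=a_n+\varsigma\widehat{a_n}\in\cS^\varsigma$ satisfy
\begin{equation}\label{eq:RV}
b_n(\sqrt m)=\one_{m=n},\qquad \|b_n\|_\infty\lesssim(1+n)^2,\qquad f=\sum f(\sqrt n)b_n\ \text{ pointwise for }f\in\cS^\varsigma.
\end{equation}
They are defined by $b_n(x)=\frac12\int_{-1}^1g_n(z)e^{\pi ix^2z}dz$. Here $g_n$ is $2$-periodic, is $O(e^{\pi n\im z})$ at $i\infty$, and is the cube of the Jacobi theta function times a function bounded at the cusp $1$. Moving the contour gives $b_n(x)=\sin(\pi x^2)\int_0^\infty g_n(1+iy)e^{-\pi x^2y}dy$ for $x^2>n$. Since $g_n(1+iy)=O_n(y^{-3/2}e^{-3\pi/(4y)})$ as $y\to0$, we get
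\begin{equation}\label{eq:decay}
b_n(x)=O_n(e^{-\pi\sqrt3|x|}).
\end{equation}
Nothing else about modular forms will be used.

Let $U$ be the Fourier multiplier with symbol $U(u)=e^{\pi i(1/4-u^2)}$, that is, convolution with $e^{\pi ix^2}$. Completing the square gives
\begin{equation}\label{eq:chirp}
\mathcal F(e^{\pi ix^2}g)=e^{-\pi i\xi^2}Ug.
\end{equation}

\subsection{Standard inequalities}
The \emph{large sieve} \cite{BI} is used in the following form: if $\{x_m\}$ and $\{y_n\}$ are $c/L$-separated subsets of $[-CL,CL]$, then the matrix $(e^{2\pi ix_my_n})$ has norm $O_{c,C}(L)$. Triangular truncation multiplies the norm of an $N\times N$ matrix by $O(\log N)$ at most \cite{KP}.

From probability \cite{BLM} we use the inequalities of Hoeffding and Azuma, and the Efron--Stein inequality $\Var Z\le\frac12\sum_l\E|Z-Z_l'|^2$, where $Z_l'$ is obtained by resampling the $l$-th variable. If $M$ is a sum of martingale differences and $q$ is the sum of their conditional variances, then stopping and Chebyshev's inequality give
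\begin{equation}\label{eq:stop}
\PP(|M|>x,\ q\le y)\le y/x^2.
\end{equation}

\subsection{Notation and conventions}
We put $\jb x=1+|x|$, $e(x)=e^{2\pi ix}$ and $\Delta V_m=V_{m+1}-V_m$. For an even function $f$, the capital letter denotes $F(t)=f(\sqrt t)$.

A \emph{configuration} is a real sequence $\eps$ with $|\eps_n|\le\delta$ and $\eps_0\ge0$, and we write $t_n=n+\eps_n$. To \emph{switch off} a site $n$ is to replace $\eps_n$ by $0$; this preserves \eqref{eq:H}.

Implied constants never depend on $\delta$, on the configuration or on the point $x_0$, unless indicated. We impose finitely many smallness conditions on $\delta$, each in terms of absolute constants.

\section{Basis functions for bounded perturbations}\label{sec:det}

\subsection{Construction}
Fix $\varsigma$. Let $X$ be the Hilbert space of even $f$ with $\widehat f=\varsigma f$ and $\|f\|_X=\|e^{\pi|x|}f\|_2<\infty$, and put $\|f\|'=\|e^{\pi|x|/2}f\|_2$. Then $X\subset\cS^\varsigma$, and the unit ball of $X$ is compact for $\|\cdot\|'$. Also $\|f\|_\infty\le\|f\|_1\lesssim\|f\|'$, and $b_n\in X$ by \eqref{eq:decay}. Set $w_n=\jb n^{-1/4}e^{\pi\sqrt n}$.

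Each $f\in X$ is holomorphic in $|\im z|<1/2$, with $\|f(\cdot+ib)\|_2\le\|e^{2\pi|bx|}f\|_2$. By the three lines theorem, the functions
\[
Z_\pm(z)=e^{\pi z\pm\pi iz^2}f(z)
\]
lie in the Hardy spaces $H^2$ of the strips $0<\pm\im z<1/2$, with norms $O(\|f\|_X)$. So the maximal function $\sup_{|b|<1/2}e^{\pi(1-2|b|)x}|f(x+ib)|$ has $L^2$ norm $O(\|f\|_X)$. Subharmonicity on the discs $|t-n|\le1/5$ now gives
\begin{equation}\label{eq:sampling}
\sum_nw_n^2\sup_{|t-n|\le1/10}\big(|F(t)|+|F'(t)|\big)^2\lesssim\|f\|_X^2.
\end{equation}

Let $W(v)=\varsigma U(v+i/2)$. Since $|W(v)|=e^{\pi v}$ and $W(0)=\varsigma i$, the function $1+W$ has no real zero. Define
\[
\Phi(z)=\frac1z+2\pi i\int_\R\Big(\frac1{1+W(v)}-\one_{v<0}\Big)e(vz)\,dv,\qquad|\im z|<\tfrac12.
\]
Then
\begin{equation}\label{eq:Phi}
\Phi(z)=2\pi i\int\frac{e(vz)}{1+W}\,dv\quad(\im z<0),\qquad\Phi(z)=-2\pi i\int\frac{We(vz)}{1+W}\,dv\quad(\im z>0).
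\end{equation}
Thus $\Phi$ decays rapidly on non-real horizontal lines, and by Phragm\'en--Lindel\"of in every closed substrip. Put
\[
g(t,s)=\frac{e^{\pi(\sqrt s-\sqrt t)}\,\Phi(\sqrt t-\sqrt s)}{2\sqrt s}.
\]
We use this kernel when $\sqrt t$ and $\sqrt s$ lie in the half-strip $\re z\ge1/2$, $|\im z|\le1/8$. If moreover $|\sqrt t-\sqrt s|\lesssim1$, then
\begin{equation}\label{eq:g}
g(t,s)=\frac1{t-s}+O(|s|^{-1/2}),
\end{equation}
with a holomorphic error term.

\begin{lemma}
For $f\in X$, $\sqrt t$ in this half-strip and every $r$,
\begin{equation}\label{eq:rep}
\frac{F(t)}{\sin\pi t}=\sum_{n\ge1}\frac{(-1)^n}\pi F(n)\,g(t,n)+O_r\big(\jb t^{-r}|e^{-\pi\sqrt t}|\,\|f\|'\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\sqrt t$ and $G(\zeta)=e^{\pi\zeta}f(\zeta)/\sin\pi\zeta^2$. Integrate $G(\zeta)\Phi(x-\zeta)$ around the strip $|\im\zeta|<1/4$; the maximal function bound lets us close the contour at infinity. The residues at $x$ and at the points $\sqrt n$, $n\ge1$, give the two main terms of \eqref{eq:rep}, multiplied by $e^{\pi x}$. The residues at $0$ and at the points $-\sqrt n$ add up to $O_r(\jb x^{-r}\|f\|_\infty)$.

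On the line $\im\zeta=\pm1/4$ we have $G=\mp2iZ_\pm+e^{\pm2\pi i\zeta^2}G$. The last term is $O(e^{-\pi|\re\zeta|/2}|f(\zeta)|)$, so it contributes $O_r(\jb x^{-r}\|f\|')$. By \eqref{eq:Phi}, the terms with $Z_\pm$ contribute a constant multiple of
\[
\int\frac{\widehat Z_+(v)-W(v)\widehat Z_-(v)}{1+W(v)}\,e(vx)\,dv.
\]
This vanishes. Indeed, \eqref{eq:chirp} gives $e^{\pi ix^2}f=\varsigma U(e^{-\pi ix^2}f)$, and taking Fourier transforms at $v+i/2$ yields $\widehat Z_+=W\widehat Z_-$.
\end{proof}

\begin{proposition}\label{prop:iso}
For every configuration, $\cR_\eps f=(w_nF(t_n))_n$ is an isomorphism of $X$ onto $\ell^2$, and $\|\cR_\eps^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq:rep} by $e^{\pi x}\sin\pi x^2$, where $x=\sqrt t\ge1/2$. Group the terms with $j\le\sqrt n<j+1$, and let $y_j^2$ be the sum of $w_n^2|F(n)|^2$ over this group. For $|x-j|\ge2$ the group is $O(y_j\jb{x-j}^{-2})$, by Cauchy--Schwarz. For $|x-j|\le2$ it equals
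\[
e^{\pi x}\sum F(n)\frac{\sin\pi(x^2-n)}{\pi(x^2-n)}+O(y_j),
\]
which has norm $O(y_j)$ in $L^2(dx)$ by orthogonality in the variable $t$. Hence $\|f\|_X\lesssim\|\cR_0f\|_2+\|f\|'$, and by compactness $\cR_0$ has closed range. By \eqref{eq:RV} it is injective with dense range, so it is an isomorphism. Finally, $\|\cR_\eps-\cR_0\|\lesssim\delta$ by \eqref{eq:sampling}.
\end{proof}

Let $h_n=h_n^\varsigma\in X$ be the real function with $H_n(t_m)=\one_{m=n}$. Then $\|h_n\|_X\lesssim w_n$, and $f=\sum F(t_n)h_n$ in $X$ for all $f\in X$. Splitting the integral at $|x|=2\sqrt n$ gives
\begin{equation}\label{eq:tame}
(2\pi)^{-k}\|h_n^{(k)}\|_2=\|x^kh_n\|_2\lesssim_k1+n^{k/2}\|h_n\|_{L^2(|x|\le2\sqrt n)}.
\end{equation}
These norms generate the topology of $\cS$. In particular, the series in \eqref{eq:RV} converges in $\cS$, so $X$ is dense in $\cS^\varsigma$. Splitting at $\sqrt n$ gives similarly $\|b_n\|'\lesssim\jb n^3e^{\pi\sqrt n/2}$.

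\subsection{The dual sequence}
Fix $x_0\ge0$ and put
\[
c_n=h_n(x_0),\qquad s_n=c_n\sin\pi t_n,\qquad d_n=c_n\cos\pi t_n.
\]
Thus $|c_n|\lesssim w_n$, and $f(x_0)=\sum c_nF(t_n)$ for $f\in X$. Let $\eps'$ be a second configuration. Applying its version of this formula to $h_n$, and using $\|(\cR_{\eps'}-\cR_\eps)\cR_\eps^{-1}\|\lesssim\delta$, we obtain
\begin{equation}\label{eq:change}
c_n-c_n'=\sum_l\big(H_n(t_l')-H_n(t_l)\big)c_l',\qquad\sum_n\frac{|c_n-c_n'|^2}{w_n^2}\lesssim\delta^2\sum_{l:\,\eps_l\ne\eps_l'}\frac{|c_l'|^2}{w_l^2}.
\end{equation}
The roles of $\eps$ and $\eps'$ may of course be exchanged.

If $(c_n)$ has polynomial growth, the even tempered measure
\[
\mu(\varphi)=\sum_nc_n\big(\varphi(\lambda_n)+\varphi(-\lambda_n)\big)-\varphi(x_0)-\varphi(-x_0)
\]
annihilates $X$, hence $\cS^\varsigma$. Together with \eqref{eq:chirp}, this shows that
\begin{equation}\label{eq:mu}
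\widehat\mu=-\varsigma\mu,\qquad2i\,\mu\big(\sin(\pi x^2)\varphi\big)=-\mu\big(e^{-\pi ix^2}(1+\varsigma U)\varphi\big)\quad(\varphi\in\cS).
\end{equation}

\subsection{Local structure}
Let $K\ge2$ be an absolute constant, to be fixed in Section \ref{ssec:flux} independently of $\delta$. For a large integer $j$ we define a \emph{block}, its \emph{core} and its \emph{energy} by
\[
Q=Q_j=\{n:|\sqrt n-j|\le2K\},\qquad Q^\circ=\{n:|\sqrt n-j|\le K\},\qquad\cE=\cE_j=\sum_{n\in Q}c_n^2.
\]
By \eqref{eq:change}, changing the configuration inside $Q$ moves $(c_n)_{n\in Q}$ by $O(\delta\cE^{1/2})$ in $\ell^2$. In particular it changes $\cE$ by a factor of at most $2$. Put
\[
P(t)=\prod_{m\in Q}\frac{t-t_m}{t-m},\qquad S(t)=P(t)\sin\pi t.
\]
Expand $\log P(t)=\sum\log(1-\eps_m/(t-m))$. For $t,t'$ at distance at least $1/2$ from the integers, with $|\im t|\le j$, this gives
\begin{equation}\label{eq:P}
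|P(t)|^{\pm1}\lesssim\big(j/\jb{\im t}\big)^{1/10},\qquad|P(t)/P(t')|\lesssim\jb{t-t'}^{1/10}.
\end{equation}

\begin{lemma}\label{lem:local}
For $n\in Q^\circ$ and complex $t$ within distance $1$ of $Q^\circ$,
\[
H_n(t)=\frac{S(t)}{S'(t_n)}\Big(\frac1{t-t_n}+q_n(t)\Big),\qquad|q_n(t)|\lesssim j^{-1},\quad|q_n'(t)|\lesssim j^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the boundary of the rectangle $[\min Q-\frac12,\max Q+\frac12]\times[-\frac j{10},\frac j{10}]$. The function $q_n$ is holomorphic inside $\Gamma$. By Cauchy's formula it is enough to prove
\begin{equation}\label{eq:goal}
\int_\Gamma|S'(t_n)H_n(s)/S(s)|\,|ds|\lesssim1.
\end{equation}
Write $w=w_{j^2}$. From \eqref{eq:g} and the decay of $\Phi$, for $s\in\Gamma$,
\begin{equation}\label{eq:rows}
\sum_{m\ge1}\frac{w^2}{w_m^2}|g(s,m)|^2+\sum_{m\ge1}\frac{w_m^2}{w^2}|g(t_m,s)|^2\lesssim\jb{\im s}^{-1}.
\end{equation}
With \eqref{eq:rep} and \eqref{eq:P}, this gives
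\begin{equation}\label{eq:contour}
\int_\Gamma|F/S|\,|ds|\lesssim j^{1/2}w^{-1}\|f\|_X\qquad(f\in X).
\end{equation}

Let $\Pi(s)=P(s)/(s-t_n)$ and $f_0=\sum_{k\in Q}\pi(-1)^k(\operatorname{Res}_k\Pi)\,b_k$. Since $\|f_0\|'\lesssim j^Ce^{\pi j/2}$, the error term of \eqref{eq:rep} for $f_0$ makes an exponentially small contribution to both estimates below, as does the site $m=0$. Up to this error, the residue theorem gives
\[
F_0(t)=\one_{\{t\text{ inside }\Gamma\}}\frac{S(t)}{t-t_n}+\frac{\sin\pi t}{2\pi i}\int_\Gamma\Pi(s)g(t,s)\,ds.
\]
Evaluate this at the points $t_m$. Proposition \ref{prop:iso} and \eqref{eq:rows} yield
\[
w^{-1}\|f_0-S'(t_n)h_n\|_X\lesssim\int_\Gamma|\Pi(s)|\jb{\im s}^{-1/2}|ds|\lesssim j^{-1/2}.
\]
By \eqref{eq:contour}, we may therefore replace $S'(t_n)H_n$ by $F_0$ in \eqref{eq:goal}. For $t\in\Gamma$, partial fractions and \eqref{eq:g} give
\[
\sum_k(\operatorname{Res}_k\Pi)\,g(t,k)=\Pi(t)+\frac1{2\pi i}\int_\Gamma\Pi(s)\Big(g(t,s)-\frac1{t-s}\Big)ds=\Pi(t)+O(j^{-1}).
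\]
So $|F_0/S|\lesssim j^{-1}(1+|P|^{-1})$ on $\Gamma$, and \eqref{eq:goal} follows from \eqref{eq:P}.
\end{proof}

Note that $|S(t)|\asymp|P(l+i)|$ on the circle $|t-l|=1/2$, and $|S'(t_n)|\asymp|P(n+i)|$. Cauchy's estimate therefore gives, for $n,l\in Q^\circ$,
\begin{equation}\label{eq:H'}
\sup_{|t-l|\le\delta}|H_n'(t)|\lesssim\frac{|P(l+i)|}{|P(n+i)|}\,\frac1{\jb{n-l}}\lesssim\jb{n-l}^{-9/10}.
\end{equation}
Replacing $K$ by $2K$, we see that the last bound holds for all $n,l\in Q$.

\section{Schwartz regularity below the threshold}\label{sec:yes}

\subsection{A quadratic inequality}\label{ssec:flux}
Fix an even smooth probability density supported in $[-1,1]$, and let $\chi_0$ be its dilate with support in $[-R,R]$ and integral $1$. The symbol $1+\varsigma U(u)$ has no zero in $|u|\le1/4$. Splitting $\widehat\chi_0$ with a fixed cutoff to this interval, we can write
\[
\chi_0=(1+\varsigma U)\chi_1+\chi_2,\qquad\chi_1,\chi_2\in\cS,
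\]
where $\chi_2\to0$ in $\cS$ as $R\to\infty$. Given a small absolute constant $\kappa$, we choose first $R$ and then $\delta$ so that
\begin{equation}\label{eq:omega}
\omega(z):=2\pi\delta|\chi_1(z)|+|\chi_2(z)|\le\kappa\jb z^{-3}.
\end{equation}
Put $K=R+2$, $\chi(z)=2\int_{|z|}^\infty\chi_0$, $\vartheta(z)=\max(1-|z|,0)$, and
\[
\Theta_{mn}=\vartheta\Big(\frac{\sqrt m+\sqrt n}2-j\Big)\chi(\sqrt m-\sqrt n),\qquad\cJ_j=\sum_{m,n}\Theta_{mn}\,c_mc_n\sin\pi|t_m-t_n|.
\]
Only $m,n\in Q_j^\circ$ occur in this sum.

\begin{lemma}\label{lem:flux}
Let $p\ge10$ be an integer, let $j_0$ be large in terms of $p$, and suppose that $c_n=O(n^2)$. Then
\[
\sum_{n\ge1}\lambda_n^{1-2p}c_n^2\le C(p,j_0)-\frac{8\pi}p\sum_{j\ge j_0}j^{1-2p}\cJ_j,
\]
where $C(p,j_0)$ depends only on $p$ and $j_0$.
\end{lemma}

\begin{proof}
{\bf Step 1: an identity.} Let $\mathfrak a(x,\xi)$ be the product of
\[
\frac{(1-\widehat\chi_0(\xi-x))(1-\widehat\chi_0(\xi+x))}{x^{2p}-\xi^{2p}}
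\]
with a smooth radial function which vanishes near $0$ and equals $1$ outside the disc of radius $1/2$. It is smooth, and it is $O((1+|x|+|\xi|)^{1-2p})$ together with all its derivatives. Its Weyl kernel therefore satisfies, for every $r$,
\begin{equation}\label{eq:A}
\mathcal A(x,y):=\int\mathfrak a\Big(\frac{x+y}2,\xi\Big)e(\xi(x-y))\,d\xi=O_{p,r}\big(\jb{x+y}^{2-2p}\jb{x-y}^{-r}\big).
\end{equation}
Conjugation by $\mathcal F$ rotates Weyl symbols by a right angle \cite{F}, and this rotation changes the sign of $\mathfrak a$. Since $\widehat\mu=-\varsigma\mu$, we get
\begin{equation}\label{eq:zero}
\iint\mathcal A(x,y)\,d\mu(x)\,d\mu(y)=0.
\end{equation}
To justify this, first multiply $\mathfrak a$ by a wide radial Gaussian, and then pass to the limit using \eqref{eq:A}.

{\bf Step 2: the kernel.} Write
\[
\frac1{1-\tau^{2p}}=\alpha(\tau)+\frac1{p(1-\tau^2)}.
\]
The function $\alpha$ is smooth, with integrable derivatives. Bernoulli's inequality gives $\alpha\ge0$. For $|\tau|\le1$ we have $\alpha=\sum_{i<p}\frac{p-1-i}p\tau^{2i}/\sum_{i<p}\tau^{2i}\ge\frac{p-1}{2p}\ge\frac14$.

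Let $\alpha_p=\frac{2p-1}{4p}$, the constant term of the Laurent series of $(1-\tau^{2p})^{-1}$ at $1$, and let $u_\pm=\pm\xi-x$. For $x\ge1/2$,
\[
x^{2p}\mathfrak a(x,\xi)=\alpha(\xi/x)-\sum_\pm\Big(\frac x{2p}\,\frac{1-\widehat\chi_0(u_\pm)}{u_\pm}+\alpha_p\widehat\chi_0(u_\pm)\Big)+\text{remainder},
\]
where the remainder and each of its $\xi$-derivatives have $L^1(d\xi)$ norm $O_p(1/x)$. The inverse Fourier transform of $(1-\widehat\chi_0(u))/u$ is $\pi i\sgn(z)\chi(z)$.

Take $m,n\ge1$, $x=(\lambda_m+\lambda_n)/2$ and $z=\lambda_m-\lambda_n$, so that $2xz=t_m-t_n$. Then
\begin{equation}\label{eq:kernel}
\begin{split}
x^{2p-1}\mathcal A(\lambda_m,\lambda_n)={}&\int\alpha(\tau)e^{\pi i\tau(t_m-t_n)}d\tau+\frac\pi p\chi(z)\sin\pi|t_m-t_n|\\
&-\frac{2\alpha_p}x\chi_0(z)\cos\pi(t_m-t_n)+O_{p,r}(x^{-2}\jb z^{-r}).
\end{split}
\end{equation}
As $x^2=\lambda_m\lambda_n+z^2/4$, the factor $x^{2p-1}$ may be replaced by $(\lambda_m\lambda_n)^{p-1/2}$ within the same error.

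{\bf Step 3: summation.} Put $\gamma_n=\lambda_n^{1/2-p}c_n$ for $n\ge1$. Call a quantity \emph{admissible} if it is $O_p(1+\|\gamma\|_2+\sum\gamma_n^2/\lambda_n)$. Since $|c_n|\lesssim w_n$, such a quantity is at most $\frac1{100}\|\gamma\|_2^2+C(p)$.

By \eqref{eq:A}, the terms of \eqref{eq:zero} that involve $\pm x_0$, $\pm\lambda_0$, or two nodes of opposite signs have an admissible sum. Hence $\sum_{m,n\ge1}c_mc_n\mathcal A(\lambda_m,\lambda_n)$ is admissible. We insert \eqref{eq:kernel} into this sum. The error term gives an admissible contribution, by Schur's test.

The first term contributes $\int\alpha(\tau)|\sum\gamma_ne^{\pi i\tau t_n}|^2d\tau$. This is at least $\frac14\|\gamma\|_2^2$, by Kadets' estimate on $[-1,1]$.

In the second term, use $\sum_j\vartheta(\cdot-j)=1$, replace the weight $(\lambda_m\lambda_n)^{1/2-p}$ by $j^{1-2p}$, and replace $\chi(z)$ by $\chi(\sqrt m-\sqrt n)$. Since $|\sin\pi(t_m-t_n)|\le2\pi\delta$, Schur's test shows that this term contributes
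\[
\frac\pi p\sum_{j\ge j_0}j^{1-2p}\cJ_j+O(\delta\|\gamma\|_2^2)+O_{p,j_0}(1),
\]
where the first implied constant does not depend on $p$.

Up to an admissible error, the contribution of the third term is bounded in modulus by
\[
\sum_m\lambda_m^{-2p}|c_m|\,\big|\mu\big(e^{-\pi ix^2}\chi_0(\cdot-\lambda_m)\big)\big|.
\]
Apply \eqref{eq:mu} to $\varphi=\chi_1(\cdot-\lambda_m)$, and use $|\sin\pi t_n|\le\pi\delta$. Up to another admissible error, we get the bound $\sum_{m,n}\lambda_m^{-2p}|c_mc_n|\,\omega(\lambda_n-\lambda_m)$. By \eqref{eq:omega} and the rapid decay of $\omega$, this is at most $C\kappa\|\gamma\|_2^2$ plus an admissible quantity, with $C$ absolute.

For small $\kappa$ and $\delta$ we conclude that $\frac18\|\gamma\|_2^2+\frac\pi p\sum_{j\ge j_0}j^{1-2p}\cJ_j\le C(p,j_0)$.
\end{proof}

\subsection{Averaging over a block}
From now on $\eps$ is random and satisfies \eqref{eq:H}, and $j$ is large in terms of $A$. For a set $B$ of sites, $\E_B$ denotes integration in the variables $\eps_n$, $n\in B$, with the others frozen. We write $\|Z\|_{Q,q}=(\E_Q|Z|^q)^{1/q}$.

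A superscript $k$ on a random quantity means that the site $k$ has been switched off, and a superscript $\circ$ means that the whole core has been. By \eqref{eq:change}, $c_k^k=(1+O(\delta))c_k$.

\begin{lemma}\label{lem:moments}
{\rm(a)} Let $\tilde P$ be the product of any fixed set of factors of $P$, and let $s$ be at distance at least $1/2$ from the corresponding sites. Then $\|\tilde P(s)^{\pm1}-1\|_{Q,8}\lesssim\delta\jb{\im s}^{-1/2}$.

{\rm(b)} We have $\sum_{n\in Q}\|c_n\|_{Q,4}^2\lesssim\cE$, and the same holds for $c^\circ$.
\end{lemma}

\begin{proof}
(a) The terms of $\log\tilde P(s)$ are independent and $O(\delta/|s-m|)$, and $\sum|s-m|^{-2}\lesssim\jb{\im s}^{-1}$. By \eqref{eq:H} and Cauchy--Schwarz, their means add up to $O((Aj^{-1/2}+\delta^2)\jb{\im s}^{-1/2})$. Now apply Hoeffding's inequality.

(b) Let $Z_n=\sum_{m\in Q}\jb{m-n}^{-3/2}c_m^2$. By \eqref{eq:change} and \eqref{eq:H'}, resampling $\eps_l$, $l\in Q$, changes $c_m$ by $O(\delta|c_l|\jb{m-l}^{-9/10})$. It therefore changes $Z_n^{1/2}$ by $O(\delta|c_l|\jb{l-n}^{-3/4})$. The squares of these changes add up to $O(\delta^2Z_n)$, so Efron--Stein gives $\Var_QZ_n\lesssim\delta^2\E_QZ_n^2$. Hence $\|c_n\|_{Q,4}^2\le\|Z_n\|_{Q,2}\le2\E_QZ_n$, and we sum over $n$.
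\end{proof}

For a real sequence $V$ put $Y(V)=\sum_mV_ms_m$. The next lemma says that the mean of $Y(V)$ is controlled essentially by the differences of $V$.

\begin{lemma}\label{lem:response}
Let $V$ be supported in $Q^\circ$ and not depend on the variables in $Q$, and write $Y=Y(V)$. For $k\in Q^\circ$ there is a random function $\varrho_k$ on $[-\delta,\delta]$, not depending on $\eps_k$, such that $Y-Y^k=c_k^k\,\eps_k\varrho_k(\eps_k)$ and
\begin{equation}\label{eq:rho}
\big\|\sup|\varrho_k-\pi(-1)^kV_k|\big\|_{Q,4}\lesssim\delta\|V\|_\infty+\sum_m\frac{|\Delta V_m|}{\jb{m-k}^{1/2}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\|\E_{Q^\circ}Y\|_{Q,2}\lesssim A\sum_{k\in Q^\circ}\|c_k^\circ\|_{Q,4}\,G_k,\qquad G_k:=\frac{\|V\|_\infty}j+\sum_m\frac{|\Delta V_m|}{\jb{m-k}^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_mV_m\sin(\pi t_m)h_m$, so that $Y=f(x_0)$. Define
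\[
\varrho_k(\tau)=\frac{V_k\sin\pi(k+\tau)-F^k(k+\tau)}{\tau\,H_k^k(k+\tau)}.
\]
The difference $F-F^k$ vanishes at $t_m$ for $m\ne k$, so it is a multiple of $H_k^k$. Evaluating at $t_k$ gives $F-F^k=\eps_k\varrho_k(\eps_k)H_k^k$. This proves the formula for $Y-Y^k$, and also $F(k)=\eps_k\varrho_k(\eps_k)$. Expanding $f$ in the basis of the configuration $\eps^\circ$, we obtain
\begin{equation}\label{eq:Y}
Y=\sum_{k\in Q^\circ}c_k^\circ\,\eps_k\varrho_k(\eps_k).
\end{equation}

To estimate $\varrho_k$, we work in the configuration $\eps^k$ and drop the superscript. We have $1/P(t)=1+\sum r_m/(t-t_m)$, where $r_m=\sin(\pi t_m)/S'(t_m)$. Also $r_m=\eps_m/\tilde P(t_m)$, where $\tilde P$ omits the $m$-th factor. So $\|r_m\|_{Q,8}\lesssim\delta$ by Lemma \ref{lem:moments}(a).

With $t=k+\tau$, Lemma \ref{lem:local} gives
\[
\varrho_k(\tau)=\frac{\pi(-1)^kP(k)}{1+\tau q_k(t)}\Big(V_k+\sum_m\frac{(V_k-V_m)r_m}{t-t_m}-\sum_mV_mr_mq_m(t)\Big).
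\]
Summation by parts and the residue theorem turn the first sum into
\[
-\sum_m\frac{\Delta V_m}{2\pi i}\int_{\re s=m+1/2}\Big(\frac1{P(s)}-1\Big)\frac{ds}{s-t}.
\]
We take suprema over $\tau$ and then the norm $\|\cdot\|_{Q,8}$. By Lemma \ref{lem:moments}(a), the $m$-th integral is $O(\jb{m-k}^{-1/2})$ and its derivative is $O(\jb{m-k}^{-3/2})$. The second sum is $O(\delta\|V\|_\infty)$ and its derivative is $O(\|V\|_\infty/j)$.

H\"older's inequality now gives \eqref{eq:rho}. Since $\jb{m-k}\lesssim j$, it also gives $\|\varrho_k(0)\|_{Q,4}\lesssim jG_k$ and $\|\sup|\varrho_k'|\|_{Q,4}\lesssim G_k$. Finally,
\[
|\E_{\{k\}}\eps_k\varrho_k(\eps_k)|\le|\E\eps_k|\,|\varrho_k(0)|+\delta^2\sup|\varrho_k'|.
\]
As $|\E\eps_k|\lesssim A/j$ and $c^\circ$ does not depend on the variables in the core, \eqref{eq:mean} follows from \eqref{eq:Y}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:yes}}
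Enlarge $A$ so that $\E\eps_n^2\log n\le A$ for all $n\ge1$.

{\bf Step 1.} We claim that
\begin{equation}\label{eq:EJ}
|\E_Q\cJ_j|\lesssim A\cE_j.
\end{equation}
Let $V^{(n)}_m=\sgn(m-n)\Theta_{mn}$ and $Y_n=Y(V^{(n)})$. The addition formula for the sine gives $\cJ_j=2\sum_nd_nY_n$. We have $|V_m^{(n)}|\le1$ and $|\Delta V_m^{(n)}|\lesssim\one_{|m-n|\le1}+1/j$. Write
\[
\E_{Q^\circ}(d_nY_n)=\E_{Q^\circ}d_n\cdot\E_{Q^\circ}Y_n+\Cov_{Q^\circ}(d_n,Y_n).
\]
By \eqref{eq:mean}, Schur's test and Lemma \ref{lem:moments}(b), the products of means contribute at most a constant times
\[
A\sum_{n,k\in Q^\circ}\|c_n\|_{Q,2}\|c_k^\circ\|_{Q,4}\big(\jb{n-k}^{-3/2}+j^{-1}\big)\lesssim A\cE.
\]

For the covariances, expand both factors in martingale differences over $l\in Q^\circ$. The $l$-th difference is an orthogonal projection that annihilates functions not depending on $\eps_l$. Hence
\[
\E_Q|\Cov_{Q^\circ}(d_n,Y_n)|\le\sum_{l\in Q^\circ}\|d_n-d_n^l\|_{Q,2}\|Y_n-Y_n^l\|_{Q,2}.
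\]
By \eqref{eq:change}, the first bound in \eqref{eq:H'} for the configuration $\eps^l$, and Lemma \ref{lem:moments}(a), the first factor is $O((\E\eps_l^2)^{1/2}\|c_l\|_{Q,4}/\jb{n-l})$. By \eqref{eq:rho}, the second is $O((\E\eps_l^2)^{1/2}\|c_l\|_{Q,4})$. Summing over $n$ gives
\[
O\Big(\sum_l\E\eps_l^2\,\log j\;\|c_l\|_{Q,4}^2\Big)=O(A\cE),
\]
and \eqref{eq:EJ} is proved.

{\bf Step 2.} Switch off all sites beyond some $N$. Comparing with the zero configuration in \eqref{eq:change} and using \eqref{eq:RV}, we get $|c_n|\le C_N\jb n^2$. So Lemma \ref{lem:flux} applies, and all expectations below are finite. With \eqref{eq:EJ} it gives
\[
\E\sum_{n\ge1}\lambda_n^{1-2p}c_n^2\le C(p,A)+\frac{CA}p\,\E\sum_{n\ge1}\lambda_n^{1-2p}c_n^2,
\]
with $C$ absolute. Choose $p\ge2CA$. Then $\E h_n(x_0)^2\lesssim_An^{p-1/2}$ for $n\ge1$, uniformly in $x_0$ and $N$.

As $N\to\infty$, the sampling operators converge strongly and have uniformly bounded inverses, so each $h_n$ converges in $X$. By Fatou's lemma the same bound holds without truncation.

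{\bf Step 3.} Integrating in $x_0$, we find that $\sum n^{-p-2}\|h_n\|^2_{L^2(|x|\le2\sqrt n)}$ is almost surely finite. By \eqref{eq:tame}, every Schwartz seminorm of $h_n$ then grows at most polynomially.

Thus $(y_n)\mapsto\sum y_nh_n$ is a continuous map $\mathfrak s\to\cS^\varsigma$, given by an absolutely convergent series. It is a right inverse of the continuous map $f\mapsto(f(\lambda_n))_n$. It is a left inverse on the dense subspace $X$, hence everywhere. Apply this to $(f\pm\widehat f)/2$, and put $a_n^\eps=(h_n^++h_n^-)/2$ with $h_0^-=0$. \qed

\section{Failure of interpolation above the threshold}\label{sec:no}

In this section $\varsigma=1$, and $\sigma_n^2=\Var\eps_n$ satisfies $\sigma_n^2\log n\to\infty$. Fix an integer $D\ge1$ and a rational $\eta\in(0,1/10)$. We study the event
\begin{equation}\label{eq:poly}
|c_n|\le D\jb n^D\qquad\text{for all }n.
\end{equation}
Put $\beta=1/100$. For large $N$, let $L=\sqrt N$, and let $I$ and $I^*$ be the sets of integers in $[N,(1+\eta)N)$ and in $[(1-\eta)N,(1+2\eta)N]$. Fix $\theta\in C_c^\infty(\sqrt{1-\eta},\sqrt{1+2\eta})$ with $0\le\theta\le1$ and $\theta=1$ near $[1,\sqrt{1+\eta}]$, and set $\theta_n=\theta(\sqrt n/L)$. \emph{Negligible} means $O(N^{-r})$ for every $r$.

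\subsection{Resonant frequencies}
The numbers $u_k=\sqrt{2k-3/4}$, $k\ge1$, satisfy $U(u_k)=-1$. At these frequencies \eqref{eq:mu} forces cancellation.

\begin{lemma}\label{lem:res}
If \eqref{eq:poly} holds and $\Lambda\ge N^{-1}+\sum_{I^*}c_n^2$, then
\[
\sum_{k\le N^{1-\beta/2}}\frac1k\Big|\sum_n\theta_ns_n\,e(u_k\sqrt n)\Big|^2\lesssim_{D,\eta}\Lambda.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:mu} to $\varphi(x)=\theta(x/L)e(u_kx)$. We have
\[
1+U(u_k+v/L)=1-e^{-\pi i(2u_kv/L+v^2/L^2)},\qquad L^{-2}\le u_k/L\le2N^{-\beta/4}.
\]
Taylor expansion of the exponential to order $r$ gives
\[
(1+U)\varphi(x)=\frac{u_k}Le(u_kx)\sum_{i\le2r}y_{i,k}\,\theta^{(i)}(x/L)+O_{r,\eta}\big(N^{-r\beta/4}\jb{x/L}^{-r}\big),
\]
with $y_{i,k}=O_r(1)$. Take $r$ large in terms of $D$. Since $u_k^2/(kL^2)\le2/N$, the large sieve gives the claim with $\theta(\lambda_n/L)e(u_k\lambda_n)$ in place of $\theta_ne(u_k\sqrt n)$.

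To pass from $\lambda_n$ to $\sqrt n$, note that $\theta(\lambda_n/L)-\theta_n=O_\eta(1/N)$, and expand $e(u_k(\lambda_n-\sqrt n))$ in a power series. Every nonconstant term carries a factor $u_k/L$, so the large sieve applies again.
\end{proof}

Heuristically, each inner sum has mean square about $\sum\theta_n^2\sigma_n^2c_n^2$, which is incompatible with the lemma. The next proposition makes this precise for the part of $(c_n)$ that is spread out.

\subsection{Concentration on sparse sets}

\begin{proposition}\label{prop:sparse}
Almost surely on the event \eqref{eq:poly}, for all large $N$ of the form $(1+\eta)^i$ there is a set $\Sigma_N\subset I$ with $|\Sigma_N|\le2N^{1/4}$ and
\[
\sum_{n\in I\setminus\Sigma_N}c_n^2\le C_0\delta\Big(N^{-1}+\sum_{n\in I^*}c_n^2\Big).
\]
Here $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Fix $N$ and a power of two $\Lambda\in[N^{-1},N^{2D+2}]$. Let $\Omega$ be the event that the hypotheses of Lemma \ref{lem:res} hold. Call a statement \emph{likely} if it holds on $\Omega$ outside a set of probability $O(N^{-\beta})$. By Borel--Cantelli, it suffices to show that likely there is a set $\Sigma_N$ of the required size with $\sum_{I\setminus\Sigma_N}c_n^2\lesssim\delta\Lambda$. All $o(\cdot)$ bounds below are deterministic and uniform in $\Lambda$.

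{\bf Step 1: a positive kernel.} Fix a nonzero $\phi\in C_c^\infty(\beta/2,\beta)$ with $0\le\phi\le1$. For $m,n\in I^*$ put
\[
\Psi_{mn}=\sum_k\frac1k\,\phi\Big(\frac{\log(N/k)}{\log N}\Big)\cos\big(2\pi u_k(\sqrt m-\sqrt n)\big).
\]
This matrix is positive semidefinite, with constant diagonal $\Psi_*\asymp\log N$. The large sieve, applied to the sum and to its derivative in $m$, gives
\begin{equation}\label{eq:Psi1}
\|\Psi\|\lesssim N^\beta,\qquad\sum_m|\Psi_{m+1,n}-\Psi_{mn}|^2\lesssim\log N.
\end{equation}

Let $|m-n|\le N^{3/4}$. Split the sum smoothly into dyadic ranges $k\asymp N/M^2$, where $N^{\beta/4}\lesssim M\lesssim N^{\beta/2}$. On such a range the phase $u_k(\sqrt m-\sqrt n)$ has derivative $o(1)$ in $k$ and total variation $\asymp|m-n|/M$. By Poisson summation and integration by parts, the range contributes $O_r(\jb{(m-n)/M}^{-r})$ to $\Psi_{mn}$, and $M^{-1}$ times this bound to $\Psi_{m+1,n}-\Psi_{mn}$.

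Hence, up to negligible entries, $\Psi=\Psi^-+\Psi^0+\Psi^+$. The three terms are the restrictions of $\Psi$ to $m<n-N^{2/3}$, to $|m-n|\le N^\beta$ and to $m>n+N^{2/3}$. They satisfy
\begin{equation}\label{eq:Psi2}
\|\Psi^\pm\|\lesssim N^\beta\log N,\qquad\sum_m\frac{|\Psi^0_{m+1,n}-\Psi^0_{mn}|}{\jb{m-n}^{1/2}}\lesssim1.
\end{equation}

{\bf Step 2: a test vector.} Let $I_j=\{n\in I:j\le\sqrt n<j+1\}$. For $n\in I_j$, let $\bar c_n$ be the value of $c_n$ when all sites from $\min Q_j$ onwards are switched off. By \eqref{eq:change},
\begin{equation}\label{eq:cbar}
\sum_{n\in I}|\bar c_n-c_n|^2\lesssim\delta^2\Lambda\qquad\text{on }\Omega.
\end{equation}
Let $\Sigma_N=\{n\in I:\bar c_n^2>N^{-1/4}\Lambda\}$. Put $v_n=(-1)^n\bar c_n$ if $n\in I\setminus\Sigma_N$ and $\sum_{m\in I,\,m\le n}\bar c_m^2\le2\Lambda$, and $v_n=0$ otherwise. Then always
\[
\|v\|_2^2\le2\Lambda,\qquad\|v\|_\infty^2\le N^{-1/4}\Lambda,
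\]
and for $n\in I_j$ the value $v_n$ depends only on the sites before $Q_j$. On $\Omega$ we have $\sum_I\bar c_n^2\le2\Lambda$, so $|\Sigma_N|\le2N^{1/4}$. By \eqref{eq:cbar}, it remains to prove that $\|v\|_2^2\lesssim\delta\Lambda$ is likely.

Put $\xi_n=(\eps_n-\E\eps_n)/\sigma_n^2$ and $\zeta_n=\xi_nv_n$. The $\zeta_n$ are martingale differences, and for $n\in I$
\[
\E\xi_n\eps_n=1,\qquad\E|\xi_n\eps_n|\le2,\qquad|\xi_n|\le\log N,\qquad\E\xi_n^2=o(\log N).
\]
Let $B$ be a deterministic symmetric matrix with $\|B\|\le N^{3\beta}$ and $|B_{nn}|\lesssim\log N$. Then
\[
\langle B\zeta,\zeta\rangle-\sum_nB_{nn}v_n^2\,\E\xi_n^2=\sum_n\Big(B_{nn}v_n^2(\xi_n^2-\E\xi_n^2)+2\zeta_n\sum_{m<n}B_{nm}\zeta_m\Big).
\]
The right side is a martingale. By triangular truncation its variance is at most $N^{7\beta-1/4}\Lambda^2$. Therefore
\begin{equation}\label{eq:quad}
\langle B\zeta,\zeta\rangle=o(\Lambda\log^2N)\quad\text{is likely.}
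\end{equation}
Take $B=\Psi$, and write $\theta s=(\theta_ns_n)_n$. By Lemma \ref{lem:res} and Cauchy--Schwarz for $\Psi$,
\begin{equation}\label{eq:small}
\langle\theta s,\Psi\zeta\rangle=o(\Lambda\log N)\quad\text{is likely.}
\end{equation}
We now evaluate the three parts of this pairing.

{\bf Step 3: the part $\Psi^-$.} Let $T=N^{1/2+\beta}$. By \eqref{eq:change}, on $\Omega$ the value $c_m$ changes negligibly if any sites beyond $m+T$ are switched off. Compute each $s_m$ with all those sites switched off. Then $\sum_n\zeta_n\sum_m\Psi^-_{mn}\theta_ms_m$ is a martingale, whose conditional variances add up to at most $N^{3\beta-1/4}\Lambda^2$ on $\Omega$. By \eqref{eq:stop}, $\langle\theta s,\Psi^-\zeta\rangle=O(\Lambda)$ is likely.

The other two parts will be written as sums $\sum_jX_j$ over blocks. We compute $X_j$ with all sites beyond $\max Q_j+T$ switched off. On $\Omega$ this changes $X_j$ and $\cE_j$ negligibly, and $\sum\cE_j\lesssim\Lambda$. We shall use the bound
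\begin{equation}\label{eq:conc}
\PP\Big(\Big|\sum_j(X_j-\E_{Q_j}X_j)\Big|>\Lambda,\ \ \sum_j\Var_{Q_j}X_j\le N^{-4\beta}\Lambda^2\Big)\lesssim N^{-\beta}.
\end{equation}
To prove it, split the indices $j$ into $O(N^\beta)$ progressions in which the blocks are more than $T$ apart. For one progression, condition on all sites outside its blocks. The centred terms are then martingale differences with conditional variances $\Var_{Q_j}X_j$. Apply \eqref{eq:stop} and a union bound.

We also note a consequence of \eqref{eq:change} and \eqref{eq:H'}. For fixed $V$ supported in $Q_j^\circ$, resampling one variable $\eps_l$, $l\in Q_j$, changes $Y(V)$ by
\begin{equation}\label{eq:lip}
O\big(N^{1/20}\|V\|_\infty|c_l|\big).
\end{equation}

{\bf Step 4: the part $\Psi^+$.} This part is $Y(V)$, where $V_m=\theta_m(\Psi^+\zeta)_m$. By Azuma's inequality, and by \eqref{eq:quad} together with \eqref{eq:Psi1} and \eqref{eq:Psi2}, it is likely that
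\[
\|V\|_\infty\le N^{2\beta-1/8}\Lambda^{1/2},\qquad\|\Delta V\|_2^2=o(\Lambda\log^2N).
\]
Let $V_m^{(j)}=\vartheta(\sqrt m-j)V_m$ and $X_j=Y(V^{(j)})$. The sequence $V^{(j)}$ depends only on the sites before $Q_j$. So \eqref{eq:mean} and Lemma \ref{lem:moments}(b) give, likely,
\begin{align*}
\sum_j|\E_{Q_j}X_j|&\lesssim A\sum_j\cE_j^{1/2}\big(\|\Delta V^{(j)}\|_2+L^{-1/2}\|V\|_\infty\big)\\
&\lesssim A\Lambda^{1/2}\big(\|\Delta V\|_2+\|V\|_\infty\big)=o(\Lambda\log N).
\end{align*}
By \eqref{eq:lip} and Efron--Stein, likely $\sum_j\Var_{Q_j}X_j\lesssim N^{1/10+4\beta-1/4}\Lambda^2$. Thus \eqref{eq:conc} shows that $\langle\theta s,\Psi^+\zeta\rangle=o(\Lambda\log N)$ is likely.

{\bf Step 5: the part $\Psi^0$.} Here $\theta_m=1$ in every nonzero term. So this part is $\sum_jX_j$, where now
\[
X_j=\sum_{n\in I_j}v_n\xi_nY_n,\qquad Y_n=\sum_m\Psi^0_{mn}s_m.
\]
Resampling $\eps_l$, $l\in Q_j$, does not affect $v$ on $I_j$. By \eqref{eq:lip}, it changes $X_j$ by at most a constant times
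\[
\|v\|_\infty\log^2N\Big(N^{1/20+\beta}|c_l|+\sum_{m\in Q_j,\ |m-l|\le N^\beta}|c_m|\Big).
\]
Hence $\sum_j\Var_{Q_j}X_j\le N^{1/10+3\beta-1/4}\Lambda^2$ on $\Omega$, and \eqref{eq:conc} applies again.

To compute the means, note that $\E_{Q_j}(\xi_nY_n^n)=0$. Lemma \ref{lem:response} and \eqref{eq:Psi2} give
\[
\E_{Q_j}(\xi_nY_n)=\E_{Q_j}\big(\xi_n\eps_n\,c_n^n\,\varrho_n(\eps_n)\big)=\pi(-1)^n\Psi_*\,\E_{Q_j}c_n+O\big((\delta\Psi_*+1)\|c_n\|_{Q_j,2}\big).
\]
We have $\sum_{n\in I_j}|\E_{Q_j}c_n-c_n|^2\lesssim\delta^2\cE_j$ and $(-1)^nv_n\bar c_n=v_n^2$. With \eqref{eq:cbar}, we conclude that
\[
\langle\theta s,\Psi^0\zeta\rangle=\pi\Psi_*\big(\|v\|_2^2+O(\delta\Lambda)\big)+O(\Lambda)\quad\text{is likely},
\]
with absolute implied constants. Since $\Psi_*\asymp\log N$, comparison with \eqref{eq:small} and Steps 3 and 4 gives $\|v\|_2^2\lesssim\delta\Lambda$ for large $N$.
\end{proof}

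\subsection{Proof of Theorem \ref{thm:no}}
Fix a configuration for which Proposition \ref{prop:sparse} holds for all $D$ and $\eta$. Suppose that $x_0$ is not a node and that \eqref{eq:pointwise} holds.

{\bf Step 1: the growth of $c_n$.} Taking $f=h_n$ gives $\alpha_n+\beta_n=c_n$. By Banach--Steinhaus, the functionals $f\mapsto c_nf(\lambda_n)$ are equicontinuous on $\cS^+$. Testing them on $G+\widehat G$, with $G(x)=e^{-\pi(x-\lambda_n)^2}+e^{-\pi(x+\lambda_n)^2}$, we find that \eqref{eq:poly} holds for some $D$. Hence $\widehat\mu=-\mu$.

Next, $\cT(N):=\sum_{n\le N}c_n^2\to\infty$. Indeed, let $\varphi$ be a fixed smooth bump of height $1$ at $x_0$, rescaled to width $1/M$. Then $|\mu(\varphi)|\ge1$ for large $M$. The sequences $(\widehat\varphi(\pm\lambda_n))_n$ are bounded in $\ell^2$, and $\|\widehat\varphi\|_\infty\to0$. So $c\in\ell^2$ would force $\mu(\widehat\varphi)\to0$, which is impossible.

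Choose $\eta$ with $(1+\eta)^{5(2D+1)}<2$. By \eqref{eq:poly}, there are arbitrarily large $N$ with $\cT((1+\eta)^5N)\le2\cT(N)$. Take such an $N$, and write $\cT=\cT(N)$ and $N'=(1+\eta)^3N$. Summing Proposition \ref{prop:sparse} over consecutive intervals, we get a set $\Sigma\subset[0,N']$ containing $0$ with
\begin{equation}\label{eq:Sigma}
|\Sigma|\lesssim_\eta N^{1/4},\qquad\sum_{n\le N',\ n\notin\Sigma}c_n^2\lesssim\delta\cT.
\end{equation}

{\bf Step 2: a test function.} Let $\kappa_0$ be a small absolute constant. One of the sets $\Sigma\cap[1,\kappa_0N]$ and $\Sigma\cap(\kappa_0N,N]$, which we call $\Sigma'$, satisfies $\sum_{\Sigma'}c_n^2\ge\cT/3$. Fix an even $\psi_0$ with $\psi_0(0)=1$ and $0\le\widehat\psi_0\in C_c^\infty(-1,1)$. Let $\psi(t)=\psi_0(\eta t/2)\sin(\pi t)/(\pi t)$. Define $\varphi=\sum_{n\in\Sigma'}c_n\varphi_n$, where
\[
\varphi_n(x)=\psi_0(L(x-\lambda_n))\qquad\text{or}\qquad\varphi_n(x)=\psi(2\lambda_n(x-\lambda_n))
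\]
in the first and in the second case, respectively. Then $\widehat\varphi(\pm\lambda_m)=0$ for $m>N'$, and $\|\varphi_n\|_1\lesssim_\eta1/L$. For large $N$ we claim that
\begin{equation}\label{eq:test}
\big\|\big(\varphi_n(\lambda_m)+\varphi_n(-\lambda_m)-\one_{m=n}\big)_{m\le N',\,n\in\Sigma'}\big\|\le\tfrac1{100},\qquad L\|\varphi\|_2^2+L^{-1}\|x\varphi\|_2^2\lesssim\cT,
\end{equation}
with an absolute implied constant.

In the first case, each $L\lambda_n$, $n\in\Sigma'$, is at distance $\gtrsim\kappa_0^{-1/2}$ from all other points $\pm L\lambda_m$. Schur's test gives \eqref{eq:test} once $\kappa_0$ is small.

In the second case,
\[
\varphi_n(x)=\one_{x>0}\,\psi(x^2-t_n)+O_\eta\big(N^{-1}\jb{L(x-\lambda_n)}^{-3}\big).
\]
We have $0\le\widehat\psi\le\one_{[-1,1]}$ and $\psi(m-n)=\one_{m=n}$. By Kadets' estimate, the matrix $(\psi(t_m-t_n))$ is within $O(\delta)$ of the identity, and $\|\sum_{\Sigma'}c_n\psi(\cdot-t_n)\|_2^2\lesssim\cT$, both uniformly in $\eta$. This gives \eqref{eq:test} again.

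{\bf Step 3: the contradiction.} By \eqref{eq:poly}, the nodes with $m>N'$ contribute negligibly to $\mu(\varphi)$. The points $\pm x_0$ contribute $O(\cT^{1/2})$. So \eqref{eq:test} gives $\mu(\varphi)\ge\cT/4$.

On the other hand, the nodes $\pm\lambda_m$ with $1\le m\le N'$ are $c/L$-separated. Sobolev's inequality and \eqref{eq:test} give
\[
\sum_{1\le m\le N'}|\widehat\varphi(\pm\lambda_m)|^2\lesssim L\|\widehat\varphi\|_2^2+L^{-1}\|\widehat\varphi\,'\|_2^2\lesssim\cT.
\]
Use this bound off $\Sigma$, and $\|\widehat\varphi\|_\infty\lesssim_\eta L^{-1}\sum_\Sigma|c_n|$ on $\Sigma$ and at $\pm x_0$. By \eqref{eq:Sigma},
\[
|\mu(\widehat\varphi)|\le\big(C\delta^{1/2}+C_\eta N^{-1/4}\big)\cT,
\]
with $C$ absolute. For small $\delta$ and large $N$ this contradicts $\mu(\widehat\varphi)=-\mu(\varphi)$. \qed

\section{Comments and remarks}\label{sec:remarks}

\subsection{The logarithm}
In Section \ref{sec:yes} the logarithm is the sum of $1/\jb{n-l}$ over a block. In Section \ref{sec:no} it is the sum of $1/k$ over the resonant frequencies. Both should be compared with the estimate $\int_{n/8}^n|b_n^+(\sqrt t)|^2dt\asymp\log n$ of \cite{BBRSS}, which is the obstruction to the Riesz basis property found there.

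\subsection{What is not covered}
Under \eqref{eq:H}, Theorems \ref{thm:yes} and \ref{thm:no} decide the problem unless $\Var(\eps_n)\log n$ is unbounded without tending to infinity. We do not treat that case. As in Theorem \ref{thm:CR}, we consider even functions and use the same nodes for $f$ and $\widehat f$. We have not tried to optimise $\delta$. Finally, Theorem \ref{thm:no} excludes interpolation formulas, but it does not decide whether the nodes still form a uniqueness pair for $\cS_{\rm even}$.

\begin{thebibliography}{99}
\small
\bibitem{BBRSS} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip and Q. Sun, \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.
\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa 13 (1986), 449--472.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.
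\bibitem{CR} G. Cassese and J. P. G. Ramos, \emph{On the regularity of Fourier interpolation formulas}, arXiv:2503.15733.
\bibitem{CL} G. Chistyakov and Yu. Lyubarskii, \emph{Random perturbations of exponential Riesz bases in $L^2(-\pi,\pi)$}, Ann. Inst. Fourier 47 (1997), 201--255.
\bibitem{F} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.
\bibitem{K} M. I. Kadets, \emph{The exact value of the Paley--Wiener constant}, Dokl. Akad. Nauk SSSR 155 (1964), 1253--1254.
\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. 34 (1970), 43--68.
\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. IH\'ES 129 (2019), 51--81.
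\bibitem{RS} J. P. G. Ramos and M. Sousa, \emph{Perturbed interpolation formulae and applications}, Anal. PDE 16 (2023); arXiv:2005.10337.
\bibitem{RSt} J. P. G. Ramos and M. Stoller, \emph{Perturbed Fourier uniqueness and interpolation results in higher dimensions}, J. Funct. Anal. 282 (2022); arXiv:2103.12015.
\end{thebibliography}

\end{document}
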